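\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introprob}{Problem}
\newtheorem*{introconj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}\newcommand{\VV}{\mathbb V}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
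\newcommand{\bt}{\mathbf t}\newcommand{\bs}{\mathbf s}
\newcommand{\hO}{\widehat{\cO}^{\bt}_{\bs}}
\newcommand{\ots}{\cO^{\bt}_{\bs}}
\newcommand{\ores}{(\cO^{\bt}_{\bs})^{\mathrm{res}}}
\newcommand{\ox}{\otimes}\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Mod}{Mod}

\title[Complex Rank Category $\cO$ on Arbitrary Facets]{Parabolic Category $\cO$ in Complex Rank on Arbitrary Facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wan conjectured that the parabolic categories $\cO$ for $\gl_t$, defined over Deligne categories, are constant along the facets of a hyperplane arrangement in their parameter space. He proved this for admissible facets. We prove the conjecture in full, together with its converse: two such categories are equivalent, compatibly with labels, if and only if their parameters lie on the same facet. Using abelian envelopes, we also remove the assumption that the Levi blocks have non-integral size. At every parameter we express the multiplicities in Verma modules through Kazhdan--Lusztig polynomials of explicit finite symmetric groups, which solves Etingof's character problem for the general linear Lie algebra. These results rest on a uniqueness theorem for categorifications of tensor products of highest and lowest weight Fock spaces taken in an arbitrary order.
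\end{abstract}

\maketitle

\section*{Introduction}

Deligne's categories interpolate the representation categories of the groups $GL_m$ to complex values of $m$. Etingof \cite[Section 4]{Et} used them to define parabolic category $\cO$ for $\gl_t$, with Levi subalgebra $\gl_{t_1}\oplus\dots\oplus\gl_{t_n}$. After fixing a character $\bs\in\CC^n$ of the Levi subalgebra, one obtains a category $\ots$ whose Verma modules $M(\la)$ and simple modules $L(\la)$ are labelled by $2n$-tuples of partitions. Etingof asked for the characters of the simple modules. This amounts to the following.

\begin{introprob}[Etingof]
Determine the multiplicities $[M(\la):L(\mu)]$.
\end{introprob}

Wan \cite{Wan} studied how $\ots$ varies with $(\bt,\bs)\in\CC^{2n}$. The convenient coordinates on this space are
\begin{equation}\label{eq:gamma}
\gamma_{2j-1}=s_j-(t_1+\dots+t_{j-1}),\qquad \gamma_{2j}=s_j-(t_1+\dots+t_j)\qquad(1\le j\le n).
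\end{equation}
Two points lie on the same \emph{facet} if they lie on exactly the same hyperplanes $\gamma_a-\gamma_b=k$, $k\in\ZZ$. Wan's conjecture concerns a subcategory $\ores\subset\ots$ containing all Verma modules.

\begin{introconj}[Wan]
Suppose that no $t_j$ is an integer. Up to an equivalence preserving labels, $\ores$ depends only on the facet containing $(\bt,\bs)$.
\end{introconj}

Wan proved the conjecture, and solved Etingof's problem, on \emph{admissible} facets. These are the facets for which, on each set of indices $a$ with the $\gamma_a$ mutually congruent modulo $\ZZ$, the parity of $a$ changes at most once as $a$ increases. For every $n\ge3$ there are inadmissible facets with all $t_j\notin\ZZ$.

\subsection*{Summary of Results}

We prove the conjecture on every facet, and we show that the facets are exactly the loci on which the category is constant. We also allow $t_j\in\ZZ$, in which case Deligne's category is replaced by its abelian envelope \cite{EHS}. Thus our theorems hold on all of $\CC^{2n}$. They apply to $\ots$ itself and to its completion $\hO$, as well as to $\ores$.

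\subsection*{Detailed Discussion and Main Theorems}

Translation functors make $\hO$ a categorification of a tensor product of $2n$ Fock spaces, alternately of highest and lowest weight, for a direct sum of copies of $\fsl_\ZZ$. Following Wan, we call such a category a \emph{multi-Fock tensor product categorification} (MFTPC); see Definition \ref{def:mftpc}. Wan proved that MFTPCs are unique when, for each copy of $\fsl_\ZZ$, all highest weight factors precede all lowest weight factors or all follow them. We show that no such condition is needed.

\begin{introthm}\label{A}
There is an MFTPC of every type. Any two MFTPCs of the same type are related by a strongly equivariant equivalence that preserves the labels of standard and simple objects.
\end{introthm}

\begin{introthm}\label{B}
For any $(\bt,\bs),(\bt',\bs')\in\CC^{2n}$, the following are equivalent.
\begin{enumerate}
\item[(a)] The two points lie on the same facet.
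\item[(b)] There is an equivalence $\hO\simeq\widehat\cO^{\bt'}_{\bs'}$ preserving the labels of Verma modules.
\item[(c)] All multiplicities $[M(\la):L(\mu)]$ agree at the two points.
\end{enumerate}
The equivalence in {\rm(b)} can be chosen strongly equivariant. It restricts to equivalences $\ots\simeq\cO^{\bt'}_{\bs'}$ and $\ores\simeq(\cO^{\bt'}_{\bs'})^{\mathrm{res}}$. In particular, Wan's conjecture holds.
\end{introthm}

\begin{introthm}\label{C}
For every $(\bt,\bs)\in\CC^{2n}$ and all labels $\la,\mu$, the multiplicity $[M(\la):L(\mu)]$ is a product of parabolic Kazhdan--Lusztig polynomials of type A evaluated at $1$. The product has one factor for each class of the $\gamma_a$ modulo $\ZZ$, and is given explicitly by \eqref{eq:mult} and \eqref{eq:KL}.
\end{introthm}

Admissibility enters \cite{Wan} because labels are truncated there by their number of boxes. We truncate by the \emph{residues} of the boxes. For any ordering of the factors, the labels with residues in a finite window $J$ form a finite convex set, and this set is stable under the functors $E_i,F_i$ with $i\in J$. Within the window, Fock spaces of both kinds become exterior powers. The uniqueness theorem of Losev and Webster \cite{LW} therefore applies to each window.

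This truncation is modelled on the one that Brundan, Losev and Webster \cite{BLW} used for $\gl_{n|m}$. Losev suggested that their method should apply to Etingof's problem, as recorded in \cite{EA}. Two further ingredients are needed here.

First, the categories in question have in general neither enough projectives nor enough tilting objects, so the gluing procedures of \cite{BLW,Wan} are not available. We glue the exact categories of standardly filtered objects instead. They form an increasing union over all windows, and a rigidity lemma makes the equivalences for different windows compatible. The abelian category is then recovered from the union.

Second, we need a linkage principle that remains valid when $t_j\in\ZZ$. For non-integral $t_j$, Wan derived it from an interpolated Jantzen sum formula. We give a direct proof by induction on $n$, using central characters. None of our proofs depends on the results of \cite{Wan}.

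The case $n=1$ is due to Entova-Aizenbud \cite{EA}, whose description of the abelian envelope is an input for us. Categorifications with two factors are also studied in \cite{Hi}. Webster \cite{Web} categorified tensor products in which the lowest weight factors precede the highest weight ones, and Lee \cite[Remark 6.4.4]{Lee} explains why the proof in \cite{LW} does not carry over directly to mixed products.

\smallskip
\noindent\textbf{Outlook.} Our equivalences are not given by explicit functors, so Wan's question about intrinsic translation functors along a facet remains open. We do not treat the orthogonal and symplectic versions of Etingof's problem.

\subsection*{Outline}

Section \ref{sec:O} defines the categories $\hO$, and Section \ref{sec:mftpc} sets up MFTPCs of arbitrary type. Section \ref{sec:unique} proves their uniqueness and Section \ref{sec:mult} computes their multiplicities. Section \ref{sec:structure} shows that $\hO$ is a highest weight category. The main theorems are deduced in Section \ref{sec:final}.

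\subsection*{Notation and Conventions}

\begin{itemize}
\item All categories and functors are $\CC$-linear.
\item $\cP$ is the set of partitions. The content $\ct(\square)$ of a box is its column index minus its row index.
\item A subset $S$ of a poset is \emph{convex} if $\la\le\nu\le\mu$ and $\la,\mu\in S$ imply $\nu\in S$. An \emph{ideal} is a downward closed subset.
\item For $L$ simple, $[N:L]$ is the supremum, over finite filtrations of $N$, of the number of sections isomorphic to $L$.
\item A \emph{standard flag} is a finite filtration whose sections are standard objects.
\end{itemize}

\section{Parabolic Category $\cO$ in Complex Rank and the Facets}\label{sec:O}

\subsection{Deligne Categories and Their Envelopes}

Let $V$ be an object of a symmetric tensor category, and let $N$ be a module over $\gl(V)=V\ox V^*$. Write $C_N\in\End(N)$ for the quadratic Casimir, $x_N\in\End(V\ox N)$ for the tensor Casimir, and $\tau$ for the flip of $V\ox V$. These are natural in $N$ and satisfy
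\begin{equation}\label{eq:x}
2x_N=C_{V\ox N}-1\ox C_N-\dim V,\qquad x_{V\ox N}=\tau(1\ox x_N)\tau+\tau .
\end{equation}
So $x$ and $\tau$ define actions of the degenerate affine Hecke algebras on the powers of the functor $V\ox-$; see \cite{EA}.

Let $\cV_t$ be Deligne's semisimple category if $t\notin\ZZ$, and its abelian envelope if $t\in\ZZ$. It is a symmetric tensor category generated by an object $V$ of dimension $t$, and $\gl(V)$ acts naturally on every object. We use the following facts from \cite[Section 8]{EHS} and \cite[Theorems 1 and 2]{EA}.
\begin{enumerate}
\item[(V1)] The simple objects $Y(\kappa)$ are labelled by $\kappa\in\cP^2$. For each $k$, those with $|\kappa_1|+|\kappa_2|\le k$ span a finite highest weight category with a duality fixing the simples. The standard and costandard objects $X(\kappa)$ and $X^\vee(\kappa)$ do not depend on $k$.
\item[(V2)] If $[X(\kappa):Y(\kappa')]\ne0$, then $\kappa'_1\subseteq\kappa_1$ and $\kappa_2'\subseteq\kappa_2$.
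\item[(V3)] $V\ox X(\kappa)$ has a standard flag with one section for each way of adding a box $\square$ to $\kappa_1$ or removing a box $\square$ from $\kappa_2$. On these sections $x$ acts by $\ct(\square)$ and $-t-\ct(\square)$ respectively. Likewise $V^*\ox X(\kappa)$ has a standard flag with one section for each way of removing a box from $\kappa_1$ or adding a box to $\kappa_2$.
\end{enumerate}
For $t\notin\ZZ$ we have $X(\kappa)=X^\vee(\kappa)=Y(\kappa)$.

\subsection{The Categories}

Fix $\bt,\bs\in\CC^n$ and put $\cL=\cV_{t_1}\boxtimes\dots\boxtimes\cV_{t_n}$. For $\la\in\cP^{2n}$ let
\[
X(\la)=X(\la_1,\la_2)\boxtimes\dots\boxtimes X(\la_{2n-1},\la_{2n}),
\]
and define $X^\vee(\la)$ and $Y(\la)$ similarly. By (V1), $\cL$ is a union of finite highest weight categories. Hence every object of $\cL$ is a quotient of one with a standard flag, summands of objects with standard flags have standard flags, and $\Ext^1_\cL(X(\la),X^\vee(\mu))=0$. Moreover $X(\la)$ and $X^\vee(\la)$ have the same composition factors.

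Let $V_j\in\cL$ be the generator of the $j$th factor. Put $V=\bigoplus_jV_j$, $\fg=V\ox V^*$ and $\fg_{jl}=V_j\ox V_l^*$. Then $\fg=\fu^-\oplus\fl\oplus\fu$, where the summands are the sums of the $\fg_{jl}$ with $j>l$, $j=l$ and $j<l$ respectively. Put $\fp=\fl\oplus\fu$ and $\fp^-=\fl\oplus\fu^-$. The \emph{$\bs$-twisted action} of $\fl$ on an object of $\Ind\cL$ is the natural action plus the character that equals $s_j\tr$ on $\fg_{jj}$.

\begin{defn}
$\hO$ is the category of $\fg$-modules in $\Ind\cL$ on which $\fl$ acts by the $\bs$-twisted action, and which are unions of $\fp$-submodules lying in $\cL$. The \emph{Verma module} with label $\la$ is $M(\la)=U(\fg)\ox_{U(\fp)}X(\la)$.
\end{defn}

This is a Grothendieck category. The full subcategory $\ots$ consists of the objects with finite composition multiplicities. Inside it, $\ores$ consists of the objects whose simple subquotients have labels in a finitely generated ideal for the order defined in Subsection \ref{sub:poset}. When no $t_j$ is an integer, these are the three categories of \cite[Sections 1.3 and 5.5]{Wan}.

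\subsection{Facets}

Formula \eqref{eq:gamma} is a linear change of coordinates on $\CC^{2n}$, with $t_j=\gamma_{2j-1}-\gamma_{2j}$. In particular, the condition $t_j\notin\ZZ$ either holds on all of a facet or fails on all of it.

\begin{rem}
We use the arrangement given by the constants $\gamma_a$ of \cite[Sections 5.3 and 6]{Wan}. The equation displayed in \cite[Section 1.5]{Wan} has ceilings in the sums of the $t_j$ where \eqref{eq:gamma} requires floors. We read this as a misprint, since by Theorem \ref{B} the conjecture fails for the coarser arrangement so obtained.
\end{rem}

\section{Fock Space Tensor Product Categorifications}\label{sec:mftpc}

\subsection{The Order on Multipartitions}\label{sub:poset}

A \emph{type} is a sequence $\Xi=(\gamma_a,c_a)_{1\le a\le m}$ with $\gamma_a\in\CC$ and $c_a\in\{0,1\}$. Let $\II=\bigcup_a(\gamma_a+\ZZ)$, viewed as a quiver with an edge joining $i$ and $i+1$. The associated Lie algebra $\fsl_\II$ is a direct sum of copies of $\fsl_\ZZ$. Its simple roots are denoted $\alpha_i$, and $Q_+=\sum_i\ZZ_{\ge0}\alpha_i$. Translating each coset of $\ZZ$ in $\II$ by its own constant, keeping the cosets distinct, merely renames the vertices. We identify types related in this way.

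Let $\Lambda=\cP^m$. For $\la\in\Lambda$, a box $\square\in\la_a$ has \emph{residue} $\res(\square)=\gamma_a+(-1)^{c_a}\ct(\square)$. An \emph{$f_i$-move} at position $a$ adds a box of residue $i$ to $\la_a$ if $c_a=0$, and removes one if $c_a=1$. An \emph{$e_i$-move} is the inverse operation. These moves describe the action of $\fsl_\II$ on a tensor product of Fock spaces, the $a$th factor being of highest weight if $c_a=0$ and of lowest weight if $c_a=1$. Put
\[
\beta_a(\la)=\sum_{b\le a}(-1)^{c_b}\sum_{\square\in\la_b}\alpha_{\res(\square)} .
\]
An $f_i$-move at position $b$ adds $\alpha_i$ to $\beta_a$ for every $a\ge b$. The \emph{inverse dominance order} is defined by
\[
\mu\le\la\iff \beta_m(\mu)=\beta_m(\la)\ \text{ and }\ \beta_a(\la)-\beta_a(\mu)\in Q_+\text{ for all }a.
\]
A partition is determined by its multiset of contents, so $\la$ is determined by the $\beta_a(\la)$. Hence $\le$ is a partial order with finite intervals.

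A \emph{window} is a finite set $J\subset\II$ that contains every $\gamma_a$ and meets each coset of $\ZZ$ in an interval. Let $\Lambda_J$ be the set of labels all of whose boxes have residues in $J$. Put $J_a=J\cap(\gamma_a+\ZZ)$ and $J_a^+=J_a\cup(J_a+1)$. For $\la\in\Lambda_J$ define
\begin{equation}\label{eq:beads}
B_a(\la)=J_a^+\cap\begin{cases}\{\gamma_a+\la_{a,r}-r+1: r\ge1\}&\text{if }c_a=0,\\ \{\gamma_a-\la_{a,r}+r: r\ge1\}&\text{if }c_a=1.\end{cases}
\end{equation}
Let $k_a=\gamma_a-\min J_a+1$ if $c_a=0$, and $k_a=\max J_a+1-\gamma_a$ if $c_a=1$.

\begin{lem}\label{lem:window}
The set $\Lambda_J$ is finite and convex, and it is stable under $f_i$-moves and $e_i$-moves for $i\in J$. The map $\la\mapsto(B_a(\la))_a$ identifies $\Lambda_J$ with the monomial basis of the $\fsl_J$-module
\[
W_J=\textstyle\bigwedge^{k_1}\CC^{J_1^+}\ox\dots\ox\bigwedge^{k_m}\CC^{J_m^+}.
\]
The moves give the action of the Chevalley generators. Moreover $\mu\le\la$ if and only if the two monomials have equal weight and, for each $a$, the weight of the first $a$ factors of $\mu$ dominates that of $\la$.
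\end{lem}

\begin{proof}
A label lies in $\Lambda_J$ exactly when every $\beta_a(\la)$ is in the span of the $\alpha_i$ with $i\in J$. This gives convexity and stability. Equivalently, each $\la_a$ fits in a rectangle with $k_a$ rows and $|J_a^+|-k_a$ columns. So $\la_a\mapsto B_a(\la)$ is the usual bijection onto the $k_a$-element subsets of $J_a^+$. For either value of $c_a$, an $f_i$-move replaces $i$ by $i+1$ in $B_a(\la)$. Hence the weight of the first $a$ factors is a constant minus $\beta_a(\la)$.
\end{proof}

\subsection{Highest Weight Categories with Interval-Finite Poset}

In general $\Lambda$ is neither upper nor lower finite, so we use axioms that do not mention projectives. Let $\cC$ be a Grothendieck category whose simple objects $L(\la)$ are indexed by $\Lambda$ and have scalar endomorphisms. Let $\supp N$ be the set of labels of the simple subquotients of $N$. Suppose we are given \emph{standard objects} $\Delta(\la)$. For $S\subseteq\Lambda$, let $\cE_S$ be the exact category of objects having a standard flag with labels in $S$, and put $\cE=\cE_\Lambda$.

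\begin{defn}\label{def:hw}
We call $\cC$ a \emph{highest weight category} if the following hold.
\begin{enumerate}
\item[(H1)] $\Delta(\la)$ has a largest proper subobject. This subobject is supported on $\{\mu<\la\}$, and the quotient by it is $L(\la)$.
\item[(H2)] $\Ext^1(\Delta(\la),N)=0$ unless $\supp N$ contains some $\mu>\la$.
\item[(H3)] $\Hom$ and $\Ext^1$ between standard objects are finite-dimensional.
\item[(H4)] Every object is a sum of quotients of objects of $\cE$.
\end{enumerate}
\end{defn}

By (H1), the objects of $\cE$ are finitely generated, and $\Hom(\Delta(\la),N)=0$ if $\la\notin\supp N$. Also $\End\Delta(\la)=\CC$, and
\begin{equation}\label{eq:dir}
\Hom(\Delta(\la),\Delta(\mu))\ne0\Rightarrow\la\le\mu,\qquad \Ext^1(\Delta(\la),\Delta(\mu))\ne0\Rightarrow\la<\mu .
\end{equation}

\begin{lem}\label{lem:flags}
\begin{enumerate}
\item[(a)] For an ideal $I$, each $X\in\cE$ has a quotient $X_I\in\cE_I$ through which every map from $X$ to an object supported on $I$ factors.
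\item[(b)] The kernel of an epimorphism between objects of $\cE_S$ lies in $\cE_S$.
\item[(c)] $\cC$ is the product of the subcategories $\cC^\beta$ of objects supported on $\{\la:\beta_m(\la)=\beta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:dir}, the sections with labels outside $I$ can be moved to the bottom of a flag. Divide by them.

(b) Let $X\to Y$ be the epimorphism, and induct on the lengths of the flags. Choose $\la$ maximal among the labels in the two flags. By \eqref{eq:dir} there are subobjects $X'=\Delta(\la)^{\oplus p}\subseteq X$ and $Y'=\Delta(\la)^{\oplus q}\subseteq Y$ such that $X/X'$ and $Y/Y'$ lie in $\cE_S$ and do not have $\la$ in their support. Then $X'$ maps into $Y'$. By (H2) applied to the kernel, $\Hom(\Delta(\la),X)\to\Hom(\Delta(\la),Y)$ is onto. So $X'\to Y'$ is a split epimorphism with kernel $\Delta(\la)^{\oplus(p-q)}$. Now apply the snake lemma and the inductive hypothesis to $X/X'\to Y/Y'$.

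(c) Objects of $\cE$ decompose by \eqref{eq:dir}. By (H4), any object is therefore the sum of its largest subobjects in the various $\cC^\beta$. The sum is direct because, by (H1) and (H4), nonzero objects have nonempty support.
\end{proof}

\begin{prop}\label{prop:finite}
Let $S\subset\Lambda$ be finite and convex. There is a finite highest weight category $\cC[S]$ with poset $S$ whose exact category of standardly filtered objects is equivalent to $\cE_S$, compatibly with labels. For $\la,\mu\in S$, the multiplicity $[\Delta(\la):L(\mu)]$ is the same in $\cC$ and in $\cC[S]$.
\end{prop}

\begin{proof}
By (H3) and \eqref{eq:dir}, the standardization theorem of Dlab and Ringel \cite[Theorem 2 and its proof]{DR} applies to $\{\Delta(\la)\}_{\la\in S}$. It provides indecomposable objects $P(\la)\in\cE_S$ with $\Ext^1(P(\la),\cE_S)=0$, and epimorphisms $P(\la)\to\Delta(\la)$ whose kernels have standard flags with labels in $\{\mu\in S:\mu>\la\}$. Put $P=\bigoplus P(\la)$. The theorem also says that $\End(P)$ is quasi-hereditary, and that $\Hom(P,-)$ is an equivalence from $\cE_S$ to the standardly filtered $\End(P)$-modules, matching the standard objects.

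Let $\cC[S]$ be the category of finite-dimensional right $\End(P)$-modules. The functor $\Hom(P,-)$ is exact on $\cE_S$. It reflects exactness by Lemma \ref{lem:flags}(b), since every object of $\cE_S$ is a quotient of a sum of copies of $P$.

Let $I$ be the ideal generated by $S$, and let $\mu\in S$. By convexity, no element of $I\setminus S$ lies above an element of $S$. Hence $\Ext^1(P(\mu),\cE_I)=0$ by \eqref{eq:dir}. Let $N\to P(\mu)$ be an epimorphism with $\supp N\subseteq I$. By (H4), finite generation and Lemma \ref{lem:flags}(a), there is a map $X\to N$ with $X\in\cE_I$ such that $X\to P(\mu)$ is onto. This composite has kernel in $\cE_I$, so it splits.

Thus $P(\mu)$ is projective among the objects supported on $I$. Its endomorphism algebra is local, so it is the projective cover of $L(\mu)$ there. Therefore $[\Delta(\la):L(\mu)]=\dim\Hom(P(\mu),\Delta(\la))$, which is the multiplicity in $\cC[S]$.
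\end{proof}

\begin{prop}\label{prop:reconstruct}
Let $\cC$ and $\cC'$ be highest weight categories. Every equivalence of exact categories $\cE\to\cE'$ extends to an equivalence $\cC\to\cC'$. Natural transformations between colimit-preserving functors $\cC\to\cC'$ correspond bijectively to natural transformations between their restrictions to $\cE$.
\end{prop}

\begin{proof}
Let $\Mod\cE$ be the category of linear functors $\cE^{\mathrm{op}}\to\mathrm{Vec}$. By (H4) and the Gabriel--Popescu theorem for a set of generators \cite{Ku}, the functor $h:\cC\to\Mod\cE$, $N\mapsto\Hom(-,N)$, is fully faithful and has an exact left adjoint $T$. So $\cC\simeq\Mod\cE/\ker T$, and every $N$ is the colimit of the objects of $\cE$ over it. The latter fact gives the second assertion.

For the first assertion, it suffices to describe $\ker T$ in terms of the exact structure of $\cE$. A module lies in $\ker T$ if and only if all its cyclic submodules do. A cyclic module $h(X)/R$, with $X\in\cE$, is killed by $T$ if and only if the images of the maps $Y\to X$ belonging to $R$ add up to $X$. As $X$ is finitely generated, this means that $R$ contains an epimorphism $Y\to X$. By Lemma \ref{lem:flags}(b), such epimorphisms are precisely the admissible epimorphisms of $\cE$.
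\end{proof}

\subsection{Categorifications of Arbitrary Type}

We use the quiver Hecke algebras of $\II$, with the relations of \cite[Section 2.3]{BLW}. Vertices in different cosets are not adjacent.

\begin{defn}\label{def:mftpc}
An \emph{MFTPC of type $\Xi$} is a highest weight category $\cC$ with poset $\Lambda$, equipped with biadjoint endofunctors $F_i,E_i$ $(i\in\II)$ and natural transformations $\xi:F_i\to F_i$ and $\psi:F_iF_j\to F_jF_i$, subject to two conditions.
\begin{enumerate}
\item[(M1)] $\xi$ and $\psi$ satisfy the quiver Hecke relations, and $\xi$ is nilpotent on $F_iX$ for $X\in\cE$.
\item[(M2)] $F_i\Delta(\la)$ has a standard flag with one section $\Delta(\mu)$ for each $\mu$ obtained from $\la$ by an $f_i$-move. The same holds for $E_i\Delta(\la)$ and $e_i$-moves.
\end{enumerate}
An equivalence $G:\cC\to\cC'$ is \emph{strongly equivariant} if it is equipped with isomorphisms $\zeta_i:GF_i\to F_i'G$ intertwining $\xi$ and $\psi$. An isomorphism between two such equivalences is \emph{equivariant} if it intertwines the $\zeta_i$.
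\end{defn}

This adapts \cite[Section 2.5]{Wan}, whose finiteness axiom makes sense only for admissible types. The relations for $\psi$ make precise the requirement there that the copies of $\fsl_\ZZ$ commute. See also Remark \ref{rem:wan}.

\section{Uniqueness of Fock Space Tensor Product Categorifications}\label{sec:unique}

\subsection{Truncation to a Window}

For an MFTPC $\cC$ and a window $J$, write $\cC_J=\cC[\Lambda_J]$ and $\cE_J=\cE_{\Lambda_J}$. We view $\cE_J$ as a subcategory of both $\cC$ and $\cC_J$.

\begin{prop}\label{prop:tpc}
The category $\cC_J$ is a tensor product categorification of the $\fsl_J$-module $W_J$ in the sense of \cite[Section 3.2]{LW}, and its action extends the one on $\cE_J$.
\end{prop}

\begin{proof}
For $i\in J$, the functors $F_i$ and $E_i$ preserve $\cE_J$ by Lemma \ref{lem:window}. They are exact and biadjoint, so they preserve the projective objects of $\cE_J$, which are the projectives of $\cC_J$. Extend the functors, the adjunctions, $\xi$ and $\psi$ from projectives to $\cC_J$ by taking cokernels. By exactness, the extended functors agree with the original ones on $\cE_J$.

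By (M2), the complexified Grothendieck group of $\cC_J$ is $W_J$. Since comparable labels have the same weight, $\cC_J$ is the direct sum of its weight subcategories. So we have a categorical $\fsl_J$-action, by Rouquier's criterion in terms of the Grothendieck group \cite[Section 5.3]{Rou}.

Axiom (TPC1) of \cite{LW} requires the poset to be the one described in Lemma \ref{lem:window}. Axiom (TPC2) requires the associated graded category to be the minimal categorification of the external product of the factors. This holds because the factors are minuscule, so both categories consist of one copy of finite-dimensional vector spaces for each label. Axiom (TPC3) is then (M2). Compare \cite[Section 2.6]{BLW}.
\end{proof}

In a tensor product categorification $\mathcal D$ of $W_J$, let $\VV$ be the standard object of highest weight, and put $F=\bigoplus_{i\in J}F_i$ and $E=\bigoplus_{i\in J}E_i$. The object $\VV$ is simple and projective, and $E\VV=0$. We need the following results, which hold for any Kac--Moody algebra and in particular for the semisimple algebra $\fsl_J$.

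\begin{thm}[{Losev--Webster \cite[Proposition 3.2, Theorems 5.1 and 6.1]{LW}}]\label{thm:LW}\leavevmode
\begin{enumerate}
\item[(a)] Any two tensor product categorifications of $W_J$ are related by a strongly equivariant equivalence preserving labels.
\item[(b)] The quiver Hecke algebra on $d$ strands surjects onto $\End(F^d\VV)$.
\item[(c)] The functor $\bigoplus_d\Hom(F^d\VV,-)$, with values in modules over $\bigoplus_d\End(F^d\VV)$, is fully faithful on projectives.
\end{enumerate}
\end{thm}

\subsection{Rigidity}

\begin{lem}\label{lem:rigid}
Any two strongly equivariant equivalences between tensor product categorifications of $W_J$ are equivariantly isomorphic.
\end{lem}

\begin{proof}
It suffices to show that a strongly equivariant autoequivalence $(G,\zeta)$ of $\mathcal D$ is equivariantly isomorphic to the identity. Let $\cT$ be the category of summands of sums of the objects $F^d\VV$. It is stable under $F$. It is also stable under $E$, by $E\VV=0$ and the categorical commutation relations between $E_i$ and $F_j$.

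Since $G$ preserves weights, we may choose an isomorphism $\eta_\VV:G\VV\to\VV$. Define $\eta$ on the objects $F^d\VV$ recursively by
\begin{equation}\label{eq:eta}
\eta_{FT}=F\eta_T\circ\zeta_T .
\end{equation}
These maps commute with the quiver Hecke algebras, and there are no nonzero maps $F^d\VV\to F^{d'}\VV$ for $d\ne d'$. By Theorem \ref{thm:LW}(b), they define a natural isomorphism $G|_\cT\to\mathrm{id}_\cT$, and \eqref{eq:eta} holds for all $T\in\cT$.

Let $P$ be projective. Then $GP$ is projective, and $Gf\circ\eta_T^{-1}\mapsto f$ is an isomorphism $\Hom(T,GP)\to\Hom(T,P)$ natural in $T\in\cT$. By Theorem \ref{thm:LW}(c), there is a unique map $\eta_P:GP\to P$ with
\[
\eta_P\circ Gf=f\circ\eta_T\qquad\text{for all }f:T\to P,\ T\in\cT,
\]
and it is an isomorphism. By faithfulness, it is natural in $P$.

We check \eqref{eq:eta} for $P$. Any $f:T\to FP$ with $T\in\cT$ factors as $Fg\circ u$, where $u:T\to FET$ is the unit of adjunction and $g:ET\to P$. Since $ET\in\cT$,
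\[
F\eta_P\circ\zeta_P\circ Gf=F(\eta_P\circ Gg)\circ\zeta_{ET}\circ Gu=Fg\circ\eta_{FET}\circ Gu=f\circ\eta_T .
\]
This property characterizes $\eta_{FP}$, so \eqref{eq:eta} holds for $P$. Finally, extend $\eta$ to $\mathcal D$ using projective presentations.
\end{proof}

\subsection{Gluing}

\begin{thm}\label{thm:unique}
If $\cC$ and $\cC'$ are MFTPCs of the same type, there is a strongly equivariant equivalence $\cC\to\cC'$ preserving the labels of standard and simple objects.
\end{thm}

\begin{proof}
Choose windows $J(1)\subset J(2)\subset\cdots$ with union $\II$. Then $\cE$ is the increasing union of its full exact subcategories $\cE_{J(p)}$, and likewise for $\cE'$. Proposition \ref{prop:tpc} and Theorem \ref{thm:LW}(a) give label-preserving equivalences of exact categories $G_p:\cE_{J(p)}\to\cE'_{J(p)}$ that are strongly equivariant for $i\in J(p)$.

As $G_{p+1}$ preserves labels, it restricts to an equivalence of exact categories $\cE_{J(p)}\to\cE'_{J(p)}$. This restriction preserves projectives, so it extends to a strongly equivariant equivalence $\cC_{J(p)}\to\cC'_{J(p)}$. By Lemma \ref{lem:rigid}, it is equivariantly isomorphic to $G_p$. Use this isomorphism to replace $G_{p+1}$ by an isomorphic functor equal to $G_p$ on $\cE_{J(p)}$, and transport the $\zeta_i$ accordingly. For $i\in J(p)$, the new $\zeta_i$ agree on $\cE_{J(p)}$ with those of $G_p$.

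Doing this for $p=1,2,\dots$ in turn and taking the union, we obtain a strongly equivariant equivalence of exact categories $G:\cE\to\cE'$ preserving labels. By Proposition \ref{prop:reconstruct}, $G$ extends to an equivalence $\cC\to\cC'$. The functors $F_i$ and $F_i'$ preserve colimits, so the same proposition extends the $\zeta_i$ and their compatibility with $\xi$ and $\psi$. Labels of simples are preserved by (H1).
\end{proof}

\begin{rem}\label{rem:wan}
The construction of $G:\cE\to\cE'$ uses neither (H4) nor infinite coproducts. It therefore also applies to unions of upper finite highest weight categories \cite{BS}, which is the setting of \cite{Wan}. Each member of such a union is the category of locally finite-dimensional modules over the projective objects of some $\cE_I$, so $G$ extends to it as well.
\end{rem}

\section{Multiplicities in Fock Space Tensor Product Categorifications}\label{sec:mult}

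\subsection{Classical Models}

Fix a window $J$ and a coset $\Gamma\subseteq\II$ of $\ZZ$, and identify $\Gamma$ with $\ZZ$ by a translation. Let $a_1<\dots<a_l$ be the positions with $\gamma_a\in\Gamma$, and put $k=k_{a_1}+\dots+k_{a_l}$. Consider the classical parabolic category $\cO$ for $\gl_k$ with Levi subalgebra $\gl_{k_{a_1}}\oplus\dots\oplus\gl_{k_{a_l}}$.

For $\la\in\Lambda_J$, let $\theta_\Gamma(\la)\in\ZZ^k$ be the concatenation of $B_{a_1}(\la),\dots,B_{a_l}(\la)$, each written in decreasing order. Let $m_\Gamma(\la,\mu)$ be the multiplicity of the simple module with $\rho$-shifted highest weight $\theta_\Gamma(\mu)$ in the parabolic Verma module with $\rho$-shifted highest weight $\theta_\Gamma(\la)$.

This number is zero unless both weights are permutations of one weakly decreasing sequence $\theta$. In that case, write $\theta_\Gamma(\la)=v\theta$ and $\theta_\Gamma(\mu)=y\theta$, with $v,y\in S_k$ and $y$ as long as possible. The Kazhdan--Lusztig and Weyl character formulas give
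\begin{equation}\label{eq:KL}
m_\Gamma(\la,\mu)=\sum_{w\in S_{k_{a_1}}\times\dots\times S_{k_{a_l}}}(-1)^{\ell(w)}P_{wv,y}(1).
\end{equation}

\begin{thm}\label{thm:mult}
Let $\cC$ be an MFTPC and let $\la,\mu\in\Lambda$. For every window $J$ containing the residues of all boxes of $\la$ and $\mu$,
\begin{equation}\label{eq:mult}
[\Delta(\la):L(\mu)]=\prod_{\Gamma\in\II/\ZZ}m_\Gamma(\la,\mu).
\end{equation}
\end{thm}

\begin{proof}
Put $J_\Gamma=J\cap\Gamma$. In the classical category above, the integral weights with all entries in $J_\Gamma\cup(J_\Gamma+1)$ define a highest weight subquotient $\cO_{\Gamma,J}$. It is an $\fsl_{J_\Gamma}$-tensor product categorification of $\bigwedge^{k_{a_1}}\ox\dots\ox\bigwedge^{k_{a_l}}$, with the same multiplicities as the ambient category \cite[Section 2.8 and Theorem 3.10]{BLW}.

The Deligne product $\boxtimes_\Gamma\cO_{\Gamma,J}$ is then a tensor product categorification of $W_J$. Here the crossings between different cosets are the canonical isomorphisms between functors acting on different factors. By Proposition \ref{prop:tpc} and Theorem \ref{thm:LW}(a), this product is equivalent to $\cC_J$, compatibly with labels. Now apply Proposition \ref{prop:finite}.
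\end{proof}

The proof exhibits $\cE$ as an increasing union of categories of standardly filtered objects for products of subquotients of classical parabolic categories $\cO$. In this sense every MFTPC is a stable limit of classical categories.

\subsection{Recovering the Type}

\begin{prop}\label{prop:detect}
Let $\cC$ and $\cC'$ be MFTPCs of types $(\gamma_a,c_a)$ and $(\gamma'_a,c_a)$ with the same multiplicities. If $\gamma_a-\gamma_b\in\ZZ$, then $\gamma'_a-\gamma'_b=\gamma_a-\gamma_b$.
\end{prop}

\begin{proof}
Assume $a<b$, and choose $i\in\gamma_a+\ZZ$ different from all of $\gamma_1,\dots,\gamma_m$. Choose a label $\nu$ that admits $f_i$-moves at $a$ and at $b$ and is empty at all other positions. These two moves produce labels $\la$ and $\mu$ respectively, with $\mu<\la$, and there are no other $f_i$-moves. So there is an exact sequence
\[
0\to\Delta(\la)\to F_i\Delta(\nu)\to\Delta(\mu)\to0,
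\]
and $F_i^2\Delta(\nu)\ne0$.

On $F_i^2$ we have the relation $(\xi F_i)\psi-\psi(F_i\xi)=1$. If $\xi$ vanished on $F_i\Delta(\nu)$, then the nilpotent endomorphism $\xi F_i$ of $F_i^2\Delta(\nu)$ would have a right inverse, which is absurd. So $\xi\ne0$ on $F_i\Delta(\nu)$. It preserves $\Delta(\la)$ by \eqref{eq:dir}, and being nilpotent it acts by zero on both sections. It therefore induces a nonzero map $\Delta(\mu)\to\Delta(\la)$, and $[\Delta(\la):L(\mu)]\neq0$.

The same multiplicity is then nonzero in $\cC'$, so $\beta'_m(\la)=\beta'_m(\mu)$. Thus the two moved boxes have equal residues in $\cC'$, that is, $\gamma'_a+(i-\gamma_a)=\gamma'_b+(i-\gamma_b)$.
\end{proof}

\section{Structure of Complex Rank Parabolic Category $\cO$}\label{sec:structure}

Fix any $(\bt,\bs)\in\CC^{2n}$. Let $\Xi^\bt_\bs$ be the type with $m=2n$, with $\gamma_a$ given by \eqref{eq:gamma}, and with $c_a=0$ for odd $a$ and $c_a=1$ for even $a$. We use the residues, moves and order of this type.

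\subsection{Simple Modules and Characters}

Grade the objects of $\Ind\cL$ by placing $V_j$ in degree $-j$. Then $\fu$, $\fl$ and $\fu^-$ lie in positive, zero and negative degrees respectively. Each $X(\la)$ lies in a single degree, denoted $\deg\la$. Call a module \emph{bounded} if its graded pieces lie in $\cL$ and vanish in large degree. By the PBW theorem, $M(\la)\cong\Sym(\fu^-)\ox X(\la)$ is bounded, with top piece $X(\la)$. All finitely generated objects of $\hO$ are bounded as well. We have $\End M(\la)=\End X(\la)=\CC$.

A submodule of $M(\la)$ is proper if and only if its piece of degree $\deg\la$ lies in the radical of $X(\la)$. So $M(\la)$ has a largest proper submodule. The quotient $L(\la)$ is simple with top piece $Y(\la)$, and $[M(\la):L(\la)]=1$. Every nonzero object of $\hO$ contains some $Y(\la)$ killed by $\fu$. Hence the $L(\la)$ are all the simple objects. They are pairwise non-isomorphic and have scalar endomorphisms.

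For a bounded module $N$ and $d\in\ZZ$, there is a finite filtration of $N$ each of whose sections is simple or concentrated in degrees less than $d$. This is the \emph{local composition series} of \cite{DGK}. To construct it, induct on the length in $\cL$ of the part of $N$ of degree at least $d$: a simple subobject $Y(\mu)$ of the top piece generates a submodule with quotient $L(\mu)$.

Let $\ch N$ be the sequence of classes of the graded pieces of $N$ in $K_0(\cL)$. Local composition series give $\ch N=\sum_\mu[N:L(\mu)]\ch L(\mu)$. Since $\ch L(\mu)$ is $[Y(\mu)]$ plus terms of lower degree, the character of a bounded module determines its multiplicities.

\subsection{Translation Functors and Central Characters}

Let $F=V\ox-$ and $E=V^*\ox-$. These are biadjoint endofunctors of $\hO$.

\begin{lem}\label{lem:trans}
The module $FM(\la)$ has a Verma flag with one section $M(\mu)$ for each move of the form $f_i$, $i\in\II$, applied to $\la$. The operator $x$ preserves this flag and acts by $i$ on such a section. The module $EM(\la)$ has a Verma flag with one section for each move of the form $e_i$.
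\end{lem}

\begin{proof}
We have $FM(\la)=U(\fg)\ox_{U(\fp)}(V\ox X(\la))$, and $V$ has a $\fp$-stable filtration with sections $V_j$. So (V3) gives the flag, and the same argument applies to $E$. By \eqref{eq:x}, $x$ preserves the flag and acts on $M(\mu)$ by $\frac12(C_{M(\mu)}-C_{M(\la)}-\dim V)$.

Write $C=\sum_{j,l}C_{jl}$, where $C_{jl}$ is the image in $U(\fg)$ of the canonical element of $\fg_{jl}\ox\fg_{lj}$. Let $I_j$ be the identity element of $\fg_{jj}$. For $j<l$ we have $C_{jl}=C_{lj}+t_lI_j-t_jI_l$, and $C_{lj}$ kills $X(\la)$. Hence $C$ acts on $M(\la)$ by the same scalar as
\[
\sum_jC_{jj}+\sum_{j<l}(t_lI_j-t_jI_l)
\]
acts on $X(\la)$.

Suppose the move involves a box $\square$ at position $2j-1$ or $2j$. It increases $I_j$ by $1$. By \eqref{eq:x} for $\gl(V_j)$ and (V3), it increases $C_{jj}$ by $2\epsilon+t_j$, where $\epsilon=s_j+\ct(\square)$ or $\epsilon=s_j-t_j-\ct(\square)$ respectively. So $x$ acts by
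\[
\tfrac12\Bigl(2\epsilon+t_j+\sum_{l>j}t_l-\sum_{l<j}t_l-\sum_lt_l\Bigr)=\epsilon-\sum_{l<j}t_l=\res(\square).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:center}
If $L(\mu)$ is a subquotient of $M(\la)$, then $\beta_{2n}(\mu)=\beta_{2n}(\la)$.
\end{lem}

\begin{proof}
For a module $N$ put $z_N(u)=1+\tr_V\bigl((u-x_N)^{-1}\bigr)\in\End(N)[[u^{-1}]]$, where $\tr_V$ is the partial trace over the leftmost factor $V$. This is natural in $N$. So it acts on $M(\la)$, and on all its subquotients, by a scalar series $z_\la(u)$ with constant term $1$.

We recall the bubble slide relation of the Heisenberg category (see \cite{BSW}), with a proof. Put $R=(u-x_N)^{-1}$. On $V\ox V\ox N$ consider the commuting operators $R_1=1\ox R$ and $R_2=(u-x_{V\ox N})^{-1}$. By \eqref{eq:x}, $R_2\tau=\tau R_1+R_1R_2$. Using this twice gives
\[
R_2=\tau R_1\tau+R_1\tau R_1+R_1^2R_2 .
\]
Applying $\tr_V$ and using $\tr_V\tau=1$, we get $(1-R^2)\,z_{V\ox N}(u)=1\ox z_N(u)$.

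By Lemma \ref{lem:trans}, an $f_i$-move therefore multiplies $z_\la(u)$ by $\phi_i=(u-i)^2/((u-i)^2-1)$. Every label is connected to the empty label by moves. Hence $z_\la=z_\emptyset\prod_i\phi_i^{n_i}$, where $\beta_{2n}(\la)=\sum_i n_i\alpha_i$.

The $\phi_i$ are multiplicatively independent. Indeed, if $i$ is the largest element of its coset with $n_i\ne0$, then $\prod_j\phi_j^{n_j}$ has order $-n_i$ at $u=i+1$. So $z_\la$ determines $\beta_{2n}(\la)$, and the lemma follows from $z_\mu=z_\la$.
\end{proof}

\subsection{Linkage}

\begin{prop}\label{prop:linkage}
If $L(\mu)$ is a subquotient of $M(\la)$, then $\mu\le\la$.
\end{prop}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Put $V'=V_1\oplus\dots\oplus V_{n-1}$ and $\fg'=\gl(V')$, and write $M'$ and $L'$ for the Verma and simple $\fg'$-modules. Split each label as $\la=(\la',\la'')$ with $\la''=(\la_{2n-1},\la_{2n})$. The numbers $\gamma_1,\dots,\gamma_{2n-2}$ are the same for $\fg'$ as for $\fg$.

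By induction in stages and the PBW theorem, we have an isomorphism of $\fg'$-modules in $\Ind\cL$
\[
M(\la)\cong\bigoplus_{d\ge0}\Sym^d(V'^*\ox V_n)\ox\bigl(M'(\la')\boxtimes X(\la'')\bigr).
\]
The $d$th term is a direct summand of
\[
\bigl((V'^*)^{\ox d}\ox M'(\la')\bigr)\boxtimes\bigl(V_n^{\ox d}\ox X(\la'')\bigr).
\]
By Lemma \ref{lem:trans}, (V2) and (V3), this module has a finite filtration with sections $M'(\nu')\boxtimes Y(\kappa)$. Here $\nu'$ is obtained from $\la'$ by a sequence of moves of the form $e_i$, and $\kappa_2\subseteq\la_{2n}$.

The $\fg'$-submodule of $L(\mu)$ generated by $Y(\mu)$ has $L'(\mu')\boxtimes Y(\mu'')$ as a simple quotient. This simple module must be a subquotient of one of the sections above. All subquotients of $M'(\nu')\boxtimes Y(\kappa)$ have the form $N'\boxtimes Y(\kappa)$, with $N'$ a subquotient of $M'(\nu')$. Hence $\mu''=\kappa$, and $\mu'\le\nu'$ by induction. For $a\le2n-2$ it follows that
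\[
\beta_a(\la)-\beta_a(\mu)=\bigl(\beta_a(\la')-\beta_a(\nu')\bigr)+\bigl(\beta_a(\nu')-\beta_a(\mu')\bigr)\in Q_+ .
\]
By Lemma \ref{lem:center}, $\beta_{2n}(\la)=\beta_{2n}(\mu)$. Since $c_{2n}=1$ and $\mu_{2n}\subseteq\la_{2n}$, we finally get
\[
\beta_{2n-1}(\la)-\beta_{2n-1}(\mu)=\sum_{\square\in\la_{2n}\setminus\mu_{2n}}\alpha_{\res(\square)}\in Q_+ .\qedhere
\]
\end{proof}

\subsection{Highest Weight Structure}

Let $M^\vee(\mu)$ be the graded dual of $U(\fg)\ox_{U(\fp^-)}X^\vee(\mu)^*$, where $X^\vee(\mu)^*$ carries the dual of the $\bs$-twisted action. It is a bounded object of $\hO$. By Frobenius reciprocity,
\begin{equation}\label{eq:coind}
\Hom_\fg(N,M^\vee(\mu))=\Hom_{\Ind\cL}(N/\fu^-N,X^\vee(\mu))\qquad(N\in\hO).
\end{equation}
Since $L(\mu)/\fu^-L(\mu)=Y(\mu)$, the module $L(\mu)$ embeds in $M^\vee(\mu)$. Since $\fu^*\cong\fu^-$ in $\cL$, we have $\ch M^\vee(\mu)=\ch M(\mu)$. By Proposition \ref{prop:linkage}, the quotient $M^\vee(\mu)/L(\mu)$ is therefore supported on $\{\nu<\mu\}$.

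\begin{lem}\label{lem:ext}
$\Ext^1(M(\la),M^\vee(\mu))=0$ in $\hO$.
\end{lem}

\begin{proof}
Consider an extension $0\to M^\vee(\mu)\to N\to M(\la)\to0$. The module $M(\la)=U(\fu^-)\ox X(\la)$ is free over $\fu^-$, so $H_1(\fu^-,M(\la))=0$. Hence the sequence
\[
0\to M^\vee(\mu)/\fu^-M^\vee(\mu)\to N/\fu^-N\to X(\la)\to0
\]
is exact. Since $\Ext^1_\cL(X(\la),X^\vee(\mu))=0$, the canonical map from its first term to $X^\vee(\mu)$ extends to $N/\fu^-N$. By \eqref{eq:coind}, this gives a retraction $N\to M^\vee(\mu)$.
\end{proof}

\begin{thm}\label{thm:hw}
The category $\hO$ is a highest weight category with poset $(\cP^{2n},\le)$ and standard objects $M(\la)$.
\end{thm}

\begin{proof}
Axiom (H1) follows from Proposition \ref{prop:linkage} and $[M(\la):L(\la)]=1$.

For bounded $N$, the space $\Hom(M(\la),N)\subseteq\Hom_{\Ind\cL}(X(\la),N)$ is finite-dimensional. By Lemma \ref{lem:ext}, $\Ext^1(M(\la),L(\mu))$ is a quotient of $\Hom(M(\la),M^\vee(\mu)/L(\mu))$. So it is finite-dimensional, and it is zero unless $\la<\mu$.

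If $N$ is concentrated in degrees less than $\deg\la$, then every extension of $M(\la)$ by $N$ has top piece $X(\la)$, and hence splits. Using a local composition series with $d=\deg\la$, we obtain (H3), and also (H2) for bounded $N$. For arbitrary $N$, an extension of $M(\la)$ by $N$ contains a finitely generated submodule that maps onto $M(\la)$. This submodule is bounded, so (H2) follows from the bounded case.

For (H4), let $N_0$ be a $\fp$-submodule of $N$ lying in $\cL$. Choose an epimorphism $Z\to N_0$ in $\cL$ such that $Z$ has a standard flag. It extends to a map of $\fp$-modules $U(\fu)\ox Z\to N_0$, which factors through the quotient $\bar Z$ of $U(\fu)\ox Z$ by all pieces of sufficiently large degree.

The degree filtration of $\bar Z$ is finite and $\fp$-stable, and $\fu$ kills its sections. These sections are summands of finite sums of objects $\fu^{\ox r}\ox Z$, so they have standard flags by (V3). Hence $U(\fg)\ox_{U(\fp)}\bar Z$ has a Verma flag. Its image in $N$ contains $N_0$, and $N$ is the union of such $N_0$.
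\end{proof}

\section{Categorical Actions and Multiplicities in Complex Rank Category $\cO$}\label{sec:final}

\begin{thm}\label{thm:OisMFTPC}
For every $(\bt,\bs)\in\CC^{2n}$, the category $\hO$ is an MFTPC of type $\Xi^\bt_\bs$.
\end{thm}

\begin{proof}
Write $\cC=\hO$, and decompose $\cC=\prod_\beta\cC^\beta$ by Theorem \ref{thm:hw} and Lemma \ref{lem:flags}(c). On $\cC^\beta$, let $F_i$ be $F$ followed by the projection to $\cC^{\beta+\alpha_i}$, and let $E_i$ be $E$ followed by the projection to $\cC^{\beta-\alpha_i}$. These functors are biadjoint, and (M2) follows from Lemma \ref{lem:trans}.

The same lemma shows that $FX=\bigoplus_iF_iX$ for $X\in\cE$, and that $x-i$ is nilpotent on $F_iX$. So the actions of the degenerate affine Hecke algebras on the $F^dX$ are finite, with eigenvalues in $\II$. The isomorphism of Brundan--Kleshchev and Rouquier \cite{BK}, \cite[Section 3.2]{Rou} converts them into actions of the quiver Hecke algebras of $\II$, naturally in $X$, with $\xi=x-i$ on $F_i$. These actions extend from $\cE$ to $\cC$ by Proposition \ref{prop:reconstruct}, which gives (M1).
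\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Uniqueness is Theorem \ref{thm:unique}. For existence, insert extra positions into the given type so that the $c_a$ read $0,1,0,1,\dots,0,1$, and give each extra position its own new coset of $\ZZ$. By \eqref{eq:gamma}, the enlarged type is $\Xi^\bt_\bs$ for some $(\bt,\bs)$. Take the product of those $\cC^\beta\subseteq\hO$ for which $\beta$ involves no root from the new cosets. Its labels are the ones that are empty at the extra positions, and it is an MFTPC of the given type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Two points on the same facet have the same type, in the sense of Subsection \ref{sub:poset}. So Theorems \ref{thm:OisMFTPC} and \ref{thm:unique} show that (a) implies (b), with a strongly equivariant equivalence. Clearly (b) implies (c). Proposition \ref{prop:detect}, applied in both directions, shows that (c) implies (a).

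The subcategories $\ots$ and $\ores$ are defined in terms of composition multiplicities and the order $\le$, and this order is constant on a facet. The equivalence therefore preserves them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Combine Theorems \ref{thm:OisMFTPC} and \ref{thm:mult}.
\end{proof}

The characters of the simple modules follow by inverting the unitriangular matrix \eqref{eq:mult}. The $(\la,\mu)$ entry of the inverse depends only on the interval $[\mu,\la]$, so it too can be computed in any window containing the residues of $\la$ and $\mu$.

\begin{ex}
Take $n=3$ and $\gamma_1=\gamma_4=\gamma_5=0$, with $\gamma_2,\gamma_3,\gamma_6$ in distinct nonzero cosets of $\ZZ$. This point lies on an inadmissible facet, and no $t_j$ is an integer. Consider labels that are empty at positions $2,3,6$, and write them as $(\la_1,\la_4,\la_5)$. For every nonempty partition $\kappa$, with transpose $\kappa^T$,
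\[
(\kappa,\kappa^T,\emptyset)>(\emptyset,\emptyset,\emptyset)>(\emptyset,\kappa^T,\kappa).
\]
So the block of $M(\emptyset)$ has a poset that is neither upper nor lower finite. For $\kappa=\square$ we may take $J\cap\ZZ=\{0\}$. By \eqref{eq:beads}, the three labels correspond to the $\rho$-shifted weights $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$ of $\gl_3$. These form a singular block of the ordinary category $\cO$. Hence $[M(\la):L(\mu)]=1$ for all $\la\ge\mu$ among the three labels.
\end{ex}

\end{document}
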